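\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tu}{\tilde u}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal compactness theorems for spin equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the compactness theorems of Fan, Jarvis and Ruan for the $W$-spin equations with a smooth metric. Regular solutions of bounded residue form a compact set for every non-degenerate quasi-homogeneous polynomial $W$, whatever its weights $q_i$, and this persists when the curve acquires nodes. Weak compactness holds on all curves if and only if $q=\max q_i<1/2$. In that case the solution space is compact in $\prod_iL^{\sigma/q_i}$ on all curves if and only if $\sigma<2(1-2q)$, and we also find the optimal Sobolev exponent. For the simple singularities we determine the exact exponent of each variable. The published exponents turn out to be false for $E_7$ and for $D_{n+1}$, $n\ge4$. The optimality statements rest on a Morse-theoretic construction of large solutions, valid for every $W$.
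\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Before an elliptic equation can produce invariants, one has to know how its solutions can diverge. For instantons and holomorphic curves the answer is bubbling, and it is dictated by conformal invariance. This paper concerns Witten's spin equation
$$
\db u_i+\overline{\frac{\partial W}{\partial u_i}}=0,\qquad i=1,\dots,t.
$$
Here $W$ is a quasi-homogeneous polynomial with weights $q_1,\dots,q_t$, and the $u_i$ are sections of orbifold line bundles on a marked Riemann surface $\Sigma$. When the weights are unequal, this system has in general no scaling symmetry at all, so the rate at which solutions can blow up is not evident.

The equation first appeared for $W=x^n$, in Witten's generalization of topological gravity \cite{Wi}, whose algebraic side was developed in \cite{JKV}. Fan, Jarvis and Ruan \cite{FJR1} formulated it for general $W$, using a smooth metric on $\Sigma$. They found that Ramond marked points allow nonzero solutions, and that these can converge to singular ones. They gave three compactness theorems: an inner one for weights at most $1/2$, and a weak and a strong one for weights less than $1/2$. Their virtual cycle \cite{FJR2,FJR3} was later built from a perturbed equation with a cylindrical metric, again for weights at most $1/2$. Subsequent compactness results treat the gauged equation \cite{TX} and tame Landau--Ginzburg models \cite{FJY,Wa}. For the smooth metric we know of no advance on \cite{FJR1}.

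Let $\Sigma^*$ be the complement of the marked points. We consider three spaces
$$
\M_r(\Sigma,W)\subset\M(\Sigma,W)\subset\hM(\Sigma,W).
$$
The first consists of the regular solutions. The second allows singularities at Ramond points, as in \cite{FJR1}. The third consists of all solutions on $\Sigma^*$. For a regular solution, $E(u)$ is the sum of the residues of $W(u)$. We write $S$ for the three-pointed sphere of Section \ref{sec-ex}. Throughout, $W$ is non-degenerate and
$$
q=\max_iq_i .
$$

\begin{thm}[\bf Inner compactness]\label{T1}
Let the weights of $W$ be arbitrary. Then $E$ takes values in $[0,\infty)$, and for each $a\ge0$ the set $E^{-1}([0,a])$ is compact in $L^{p_1}_1\times\dots\times L^{p_t}_1$ whenever
$$
2\le p_i<\frac{2}{\max\{q_i,1-q_i\}} .
$$
The upper bound is optimal for every $W$ and every $i$.
\end{thm}

\begin{thm}[\bf Weak compactness]\label{T2}\
\begin{enumerate}
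\item If $q<1/2$, then $\M(\Sigma,W)$ and $\hM(\Sigma,W)$ are compact in $C^\infty_{loc}(\Sigma^*)$. Convergent sequences in $\M(\Sigma,W)$ also converge in the norms of Theorem \ref{T1} near each Neveu-Schwarz point.
\item For every $W$ with $q\ge1/2$, there is a sequence in $\M_r(S,W)$ which tends to infinity uniformly on a closed annulus in $S^*$.
\end{enumerate}
\end{thm}

\begin{thm}[\bf Strong compactness]\label{T3}
Let $q<1/2$.
\begin{enumerate}
\item The spaces $\M(\Sigma,W)$ and $\hM(\Sigma,W)$ are compact in $L^{p_1}\times\dots\times L^{p_t}$ for $0<p_i<2(1-2q)/q_i$, and in $L^p_1$ for $0<p<2(1-2q)/(1-q)$.
\item For every $k$, the set $\{u_k:u\in\M_r(S,W)\}$ is not precompact in $L^p$ for $p=2(1-2q_k)/q_k$. Moreover $\M_r(S,W)$ is not precompact in $L^p_1$ for $p=2(1-2q)/(1-q)$.
\item Let $q_k=q$ and $\Gamma=\{\partial_jW=0\text{ for all $j$ with }q_j<q\}$. If $x_i$ has no zero on $\Gamma\cap\{x_k\ne0\}$, then $\{u_i:u\in\M_r(S,W)\}$ is not precompact in $L^p$ for $p=2(1-2q)/q_i$.
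\end{enumerate}
In particular, $\M(\Sigma,W)$ is compact in $\prod_iL^{\sigma/q_i}$ for all $\Sigma$ if and only if $\sigma<2(1-2q)$.
\end{thm}

\begin{thm}[\bf Simple singularities]\label{T4}
For the polynomials below, with $n\ge3$, the space $\M(\Sigma,W)$ is compact in $\prod_iL^{p_i}$ for all $\Sigma$ if and only if the stated inequalities hold.
$$
\begin{array}{lll}
A_{n-1}:& x^n,& p_1<2(n-2);\\
D_{n+1}:& x^n+xy^2,& p_1<2,\quad p_2<4/(n-1);\\
E_6:& x^3+y^4,& p_1<2,\quad p_2<4;\\
E_7:& x^3+xy^3,& p_1<2,\quad p_2<4;\\
E_8:& x^3+y^5,& p_1<2,\quad p_2<6.
\end{array}
$$
\end{thm}

\begin{thm}[\bf Degenerating curves]\label{T5}
Let $\Sigma_n$ degenerate to a nodal curve in the sense of Definition \ref{df-deg}.
\begin{enumerate}
\item Let the weights be arbitrary, and let $u^n\in\M_r(\Sigma_n,W)$ have $E(u^n)\le a$. Then a subsequence converges, smoothly away from the nodes and marked points, to a regular solution $u$ on the normalization. The values of $u$ on the two branches of each node agree, and $E(u^n)\to E(u)$.
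\item If $q<1/2$, every sequence $u^n\in\hM(\Sigma_n,W)$ has a subsequence converging in the same sense to a possibly singular solution $u$, and $\int|u_i^n|^p\to\int|u_i|^p$ for $0<p<2(1-2q)/q_i$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{FJR1} assumes $q\le1/2$ and gives the single range $p<2/(1-\min q_i)$. The failure of weak compactness is observed there for $W=x^2$. The curve is fixed in all three theorems of that paper.
\end{rem}

\begin{rem}
Theorem 1.3 of \cite{FJR1} asserts compactness for $p_i<2(1-2q_i)/q_i$. This gives $p_1<2(n-2)$ for $x^n+xy^2$ and $p_2<5$ for $E_7$. By Theorem \ref{T4}, the first is false for $n\ge4$, and so is the second. The gap is in the pointwise estimate $|u_i|\le C|z|^{-q_i/(1-2q_i)}$ of \cite[\S6]{FJR1}. Its proof dilates the domain by a factor depending on $i$, which does not preserve a coupled system. The integral estimate preceding that step is correct, and we deduce Theorems \ref{T2}(1) and \ref{T3}(1) from it. The main new point is that it cannot be improved for any $W$.
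\end{rem}

\begin{rem}
We do not determine the exponent of every individual variable of every $W$. By Theorem \ref{T3} it lies between $2(1-2q)/q_i$ and $2(1-2q_i)/q_i$. For the second variable of $E_7$ these numbers are $3$ and $5$, so the true value can lie strictly between them.
\end{rem}

Section \ref{sec-def} fixes notation. Section \ref{sec-ex} constructs the large solutions and proves Theorem \ref{T2}(2). Section \ref{sec-dbar}, which is independent of it, contains the estimates on discs and cylinders. Theorems \ref{T1} and \ref{T5}(1) are proved in Section \ref{sec-inner}, and the remaining statements in Section \ref{sec-strong}.

\section{Spin structures and spin equations}\label{sec-def}

We use the setting of \cite[\S2]{FJR1}. The polynomial $W\in\C[x_1,\dots,x_t]$ has weight $1$ when $x_i$ is given the weight $q_i=n_i/N\in(0,1)$, with $n_i,N$ integers. \emph{Non-degenerate} means that $W$ determines these weights and that $0$ is its only critical point.

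Put $\rho(x)=\max_i|x_i|^{1/q_i}$. The derivative $\partial_iW$ has weight $1-q_i\ge1-q$, and the $\partial_iW$ have no common zero on the compact set $\{\rho=1\}$. Rescaling gives
\begin{equation}\label{growth}
|W|\le C\rho,\qquad \rho^{1-q}\le C(1+|\nabla W|),
\end{equation}
where $\nabla W=(\partial_1W,\dots,\partial_tW)$. The second inequality is the growth estimate of \cite[\S5]{FJR1}. It shows that $\nabla W:\C^t\to\C^t$ is proper, hence finite, open and surjective.

\subsection*{$W$-spin structures}
A $W$-spin structure on a compact marked curve $\Sigma$ consists of orbifold line bundles $L_1,\dots,L_t$ and an identification of each monomial of $W$ in the $L_i$ with $K_{log}$. At a marked point the local group acts on $L_i$ by $e^{2\pi\sqrt{-1}a_i}$ with $0\le a_i<1$. These phases form an element of the finite group of diagonal symmetries of $W$. The point is \emph{Ramond} if some $a_i$ is zero, and \emph{Neveu-Schwarz} otherwise.

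We fix a smooth conformal metric on $\Sigma$ which equals $|dz|^2$ on a coordinate disc around each marked point. The radius of these discs plays no role, and we write them as unit discs.

\subsection*{$W$-spin equations}
Let $\zeta$ be a local coordinate on $\Sigma^*$ in which the metric is $\lambda^2|d\zeta|^2$. Choose holomorphic frames $e_i$ of $L_i$ on which each monomial takes the value $d\zeta$. The induced metrics have $|e_i|=\lambda^{-q_i}$. For $u_i=v_ie_i$ the spin equations read
\begin{equation}\label{spin}
\partial_{\bar\zeta}v_i+\lambda^{2q_i}\,\overline{\partial_iW(v)}=0 .
\end{equation}
A \emph{solution} is a section in $L^2_{1,loc}(\Sigma^*)$ satisfying \eqref{spin}. Put
$$
G^2=|\db u|^2=\sum_i\lambda^{2q_i-2}|\partial_iW(v)|^2,\qquad \rho(u)=\max_i|u_i|^{1/q_i}.
$$
Applying \eqref{growth} to the vector $(\lambda^{-q_i}v_i)$, and using \eqref{spin} for smooth solutions, we get
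\begin{equation}\label{basic}
\rho(u)^{1-q}\le C(1+G),\qquad \partial_{\bar\zeta}W(v)=-\lambda^2G^2 .
\end{equation}

Near a marked point, unless otherwise stated, we take $\zeta=\log z$, so that $\lambda=|z|$. Then $v_i=z^{a_i}\tu_i$, where $\tu_i$ is the single-valued coefficient of $u_i$ in the desingularized bundle $|L_i|$. There the $L^p_1$ norm of \cite{FJR1} is given by
$$
\int\big(|\tu_i|^p+|\nabla\tu_i|^p\big)|z|^{p(a_i-q_i)},
$$
and the $L^p$ norm by the first term alone. We take $L^p_1$ to consist of all sections of finite norm, as is needed for residues to be nonzero. For $p<1$ the same integrals define metrics.

A solution is \emph{regular} at a marked point if it is in $L^2_1$ near that point. We shall see that $v$ then has a limit $v(0)$. The residue of the form $W(u)=W(v)\,dz/z$ is $W(v(0))$.

\begin{df}\label{df-deg}
A \emph{neck} is an annulus $\{zw=\tau:|z|,|w|<1\}$, with $\tau\ne0$ small, carrying the metric induced by $|dz|^2+|dw|^2$. Curves $\Sigma_n$ with spin structures and metrics \emph{degenerate} to a nodal curve if:
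\begin{itemize}
\item each node is replaced in $\Sigma_n$ by a neck with $\tau_n\to0$, around which the monodromy of the frames $e_i$ is independent of $n$;
\item the discs at the marked points are fixed;
\item the complex structures, metrics and spin structures converge smoothly away from the nodes.
\end{itemize}
The preimages of the nodes are treated as marked points of the normalization. Values on the two branches of a node are compared in the limit of the frames associated with $\zeta=\log z$ on the neck.
\end{df}

\section{Key examples}\label{sec-ex}

Let $S=\mathbb{CP}^1$, marked at $0,\infty$ and $1$, with $a_i=0$ at the first two points and $a_i=q_i$ at the third. The bundles $|L_i|$ are trivial, with frames on which each monomial equals $dz/z$. Put $s=-\log|z|$. Give $S$ a metric $\lambda(s)^2|dz/z|^2$, where $\lambda=e^{-|s|}$ for $|s|\ge1$ and $\lambda$ is constant near $s=0$. As in \cite[\S3]{FJR1}, we look for radial solutions. For these, \eqref{spin} becomes
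\begin{equation}\label{ode}
\dot v_i=g_i(s)\,\overline{\partial_iW(v)},\qquad g_i=2\lambda^{2q_i}.
\end{equation}
The function $\re W(v)$ is nondecreasing in $s$.

Since the $g_i$ are integrable, local existence, uniqueness and continuous dependence hold for \eqref{ode} on the compact interval $[-\infty,+\infty]$. In particular, the set of initial values at either end whose solution is bounded on all of $\R$ is open and contains $0$. By Lemma \ref{lm-cyl} below, such a solution defines an element of $\M_r(S,W)$.

\begin{ex}[\bf Small solutions]\label{ex-small}
Let $v(+\infty)=x$ be small, with $x_i\ne0$ and $\partial_iW(x)\ne0$. Near $z=0$, the norm $|u_i|$ is comparable to $|z|^{-q_i}$ and $|\db u_i|$ is comparable to $|z|^{q_i-1}$. Hence $u_i\notin L^p_1$ for $p=2/\max\{q_i,1-q_i\}$.
\end{ex}

Large initial values may lead to blow-up before the other pole is reached. We use a Wa\.zewski-type argument to show that some of them do not. The obstruction is the homology carried by the Lefschetz thimbles of a linear perturbation of $W$. The same thimbles are used, for a different purpose, in \cite{FJR2}.

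\begin{prop}[\bf Large solutions]\label{prop-trap}
Let $\xi\in\C^t$, and let $\gamma$ be a critical value of $F(x)=W(x)-\sum_i\xi_ix_i$. Then \eqref{ode} has a bounded solution on $\R$ such that, for all $s$,
\begin{equation}\label{trap}
\re F(v(s))\le\re\gamma+1+\frac14\sum_i|\xi_i|^2\int_s^\infty g_i .
\end{equation}
\end{prop}

\begin{proof}
Put $h=\re F$. Along a solution,
$$
\dot h=\sum_ig_i\big(|\partial_iW|^2-\re(\xi_i\overline{\partial_iW})\big).
$$
Therefore
\begin{equation}\label{mono}
\dot h\ge-\frac14\sum_ig_i|\xi_i|^2,\qquad
\dot h\ge\frac12\sum_ig_i\big(|\partial_iW|^2-|\xi_i|^2\big).
\end{equation}
Let $v_x$ be the maximal solution with $v_x(+\infty)=x$. Suppose that $h(v_x)$ is bounded below. The second inequality then bounds $\int g_i|\partial_iW|^2$, and the Cauchy--Schwarz inequality bounds $\int|\dot v_i|$. So $v_x$ is bounded and exists on all of $\R$. If also $h(x)\le\re\gamma+1$, the first inequality gives \eqref{trap}.

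We may thus assume, for a contradiction, that $h(v_x)$ is unbounded below whenever $h(x)\le\re\gamma+1$.

Let $\chi$ be a compactly supported cut-off function equal to $1$ near the finite critical set of $F$. Let $\eta$ be a small regular value of $\nabla F$, and put $\tilde h=\re(F-\chi\sum\eta_ix_i)$. For small $\eta$ we have $|\tilde h-h|\le1/4$, and all critical points of $\tilde h$ lie in the interior of $\{\chi=1\}$. They are finite in number and non-degenerate of index $t$. Since $\nabla F$ is open, one of them has value less than $\re\gamma+1/2$. Finally $|\nabla\tilde h|\to\infty$ at infinity, so Morse theory applies to the sets $X_b=\{\tilde h\le b\}$.

Choose $m$ below all critical values of $\tilde h$, and a regular value $b$ between $\re\gamma+1/2$ and $\re\gamma+3/4$. Put $M=1+\frac14\sum|\xi_i|^2\int_\R g_i$. Up to homotopy, $X_b$ is obtained from $X_{m-M}$ by attaching a positive number of $t$-cells, and $\C^t$ is obtained from $X_b$ by attaching $t$-cells. Also $X_{m-M}\subset X_m$ is a homotopy equivalence. Hence the map
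\begin{equation}\label{hom}
H_t(X_b,X_{m-M})\longrightarrow H_t(\C^t,X_m)
\end{equation}
induced by inclusion is an injection of a nonzero group.

By \eqref{mono}, every solution satisfies
\begin{equation}\label{almost}
\tilde h(v(s))\le\tilde h(v(s'))+M\qquad\text{for }s\le s'\le+\infty .
\end{equation}
For $x\in X_b$, let $I(x)$ be the set of real $s$ in the domain of $v_x$ such that $\tilde h(v_x(s'))<m-M$ for some $s'\ge s$. By our assumption this is a nonempty interval. The set $\{(x,s):s\in I(x)\}$ is open in $X_b\times\R$. A partition of unity therefore gives a continuous function $s_*$ with $s_*(x)\in I(x)$.

Now move each $x$ along $v_x$, from time $+\infty$ to time $s_*(x)$. By \eqref{almost}, this is a homotopy of maps of pairs $(X_b,X_{m-M})\to(\C^t,X_m)$. It starts at the inclusion and ends at a map with image in $X_m$. So \eqref{hom} is zero, a contradiction.
\end{proof}

To apply this we need large critical values. For $\mu\in\C^*$, the map $(x_j)\mapsto(\mu^{n_j}x_j)$ sends the critical points of $W-x_k$ to those of $W-\mu^{N-n_k}x_k$, and multiplies the critical values by $\mu^N$. Consequently, if $W-x_k$ has a nonzero critical value, then
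\begin{equation}\label{scale}
\begin{gathered}
\text{for every $\Lambda>0$ there is $\xi\in\C$ with $|\xi|=C\Lambda^{1-q_k}$}\\
\text{such that $-\Lambda$ is a critical value of $W-\xi x_k$.}
\end{gathered}
\end{equation}

We use the non-splitting theorem of L\^e, Lazzeri and Gabrielov \cite{Le,La,Ga}. It states that \emph{if all the critical points into which an isolated critical point of a holomorphic function splits under a small deformation have the same critical value, then there is only one of them.} The last assertion of the next lemma also follows from Brzostowski's result on polar curves \cite[Proposition 1]{Br}.

\begin{lm}\label{lm-crit}
If all critical values of $W-x_k$ are zero, then $W-x_k$ has exactly one critical point $y$, and $y_j=0$ whenever $q_j<1-q_k$. If $q<1/2$, then $W-x_k$ has a nonzero critical value for every $k$.
\end{lm}

\begin{proof}
There is at least one critical point, since $\nabla W$ is surjective. As $\mu\to0$, all critical points of $W-\mu^{N-n_k}x_k$ tend to the origin, and they all have value zero. By the non-splitting theorem there is only one. Thus $y$ is fixed by every $\mu$ with $\mu^{N-n_k}=1$. So $y_j\ne0$ implies that $N-n_k$ divides $n_j$, whence $q_j\ge1-q_k$. If $q<1/2$, this forces $y=0$, which is not a critical point of $W-x_k$.
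\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(2)]
First let $q=1/2$, and let $V$ be the coordinate subspace of the variables of weight $1/2$. If $q_j<1/2$, the weight of $\partial_jW$ lies strictly between $1/2$ and $1$, so $\partial_jW$ vanishes on $V$. Thus $V$ is invariant under \eqref{ode}, and the equation on $V$ is real-linear with integrable coefficients. The multiples of a nonzero solution give the required sequence.

Now let $q_k=q>1/2$. We claim that for each $R\ge1$ there is $\xi\in\C^t$ with $|\xi|\le CR$ such that $-R^2$ is a critical value of $W-\sum\xi_ix_i$. If $W-x_k$ has a nonzero critical value, this follows from \eqref{scale} with $\Lambda=R^2$.

Otherwise let $y$ be the critical point of $W-Rx_k$. By Lemma \ref{lm-crit} and scaling, $y_j=0$ when $q_j<1-q$. Euler's identity gives $W(y)=qRy_k$, while the critical value $W(y)-Ry_k$ is zero. Hence $y_k=0$ and $W(y)=0$.

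The polynomial $Y=\partial_kW$ has weight $1-q<q$, so it does not involve $x_k$. It is the sum of a linear form $\ell$ and of terms of degree at least two in variables of weight less than $1-q$. Therefore $dY(y)=\ell$ and $\ell(y)=Y(y)=R$. With $\varepsilon_k$ the $k$th basis vector, we have $W(x+R\varepsilon_k)=W(x)+RY(x)$. It follows that $y+R\varepsilon_k$ is a critical point of $W-R(x_k+\ell)$, with value $R^2-2R^2=-R^2$. This proves the claim.

Proposition \ref{prop-trap} now gives regular solutions such that, for large $R$,
$$
\re\Big(W(v(s))-\sum\xi_iv_i(s)\Big)\le-R^2/2\qquad\text{for }s\ge s_0,
$$
where $s_0\ge1$ is independent of $R$. When $v(s)$ lies in a fixed bounded set, the left side is $O(R)$. So $|v(s)|\to\infty$ as $R\to\infty$, uniformly for $s\ge s_0$.
\end{proof}

\section{The $\db$ operator on discs and cylinders}\label{sec-dbar}

No restriction is placed on the weights in this section or the next. Integrals of $G^2$ are taken with respect to the area form of the metric.

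\begin{lm}\label{lm-int}
Let $u$ be a solution on a coordinate disc $B$, with $\lambda$ smooth and positive on $\overline B$, and suppose $\int_BG^2\le A$. Then $v$ is smooth. On each smaller disc, $v$ and its derivatives are bounded in terms of $A$, $W$ and $\lambda$.
\end{lm}

\begin{proof}
The function $\partial_{\bar\zeta}v_i$ is bounded in $L^2(B)$, so its Cauchy transform $P_i$ is bounded in $L^p(B)$ for every $p<\infty$. The difference $H_i=v_i-P_i$ is holomorphic. By \eqref{basic} we have $\int_B|v_i|^{2-2q}\le C$, and hence $\int_B|H_i|^{2-2q}\le C$. Although $2-2q$ may be less than $1$, the function $|H_i|^{2-2q}$ is subharmonic. So $H_i$ is bounded on smaller discs. There $v$ is bounded in every $L^p$, and by \eqref{spin} so is $\partial_{\bar\zeta}v$. Elliptic regularity now gives a H\"older bound, and then bounds on all derivatives.
\end{proof}

\begin{lm}\label{lm-cz}
Let $p\ge2$ and $-2/p<\nu<1$. Let $\phi$ be a function on $\C$ with bounded support, smooth away from $0$, with $\phi=o(1/|z|)$ at $0$ and $|z|^\nu\db\phi\in L^p$. Then
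$$
\big\||z|^\nu\partial\phi\big\|_p\le C\big\||z|^\nu\db\phi\big\|_p .
$$
\end{lm}

\begin{proof}
By H\"older's inequality $\db\phi\in L^1$. The growth condition shows that this function is also the distributional derivative of $\phi$ across $0$. So $\phi$ is the Cauchy transform of $\db\phi$, and $\partial\phi$ is its Beurling transform. By Stein's theorem \cite{St}, the Beurling transform is bounded for the norm $\||z|^\nu\cdot\|_p$ when $-2/p<\nu<2-2/p$.
\end{proof}

Let $Z$ be either an \emph{end}, that is, a punctured unit disc at a marked point, or a neck. In both cases $\zeta=\log z$ makes $Z$ a cylinder, on which $v_i$ has monodromy $e^{2\pi\sqrt{-1}a_i}$ with $0\le a_i<1$. On a neck, $\lambda^2=|z|^2+|w|^2$. Let $\delta$ be the $\zeta$-distance to the boundary circles of $Z$. Then $e^{-\delta}\le\lambda\le\sqrt2\,e^{-\delta}$.

\begin{lm}\label{lm-cyl}
Let $u$ be a solution on $Z$ with $\int_ZG^2\le A$. If $Z$ is an end, assume that $u$ is regular at the puncture. Then there is $v^0\in\C^t$, with $v^0_i=0$ whenever $a_i\ne0$, such that
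\begin{equation}\label{cyl}
|v|\le C,\qquad|v-v^0|\le C\lambda^\alpha\qquad\text{on }\{\delta\ge2\}.
\end{equation}
Here $C$ and $\alpha>0$ depend only on $W$ and $A$. Conversely, a solution on an end is regular if $v$ is bounded near the puncture.
\end{lm}

\begin{proof}
Norms are taken with respect to the flat metric $|d\zeta|^2$. Put $f_i=\partial_{\bar\zeta}v_i$. Then $|f_i|\le\lambda^{q_i}\cdot\lambda G$. Since $\|\lambda G\|_2^2\le A$ and $\lambda$ decays exponentially,
$$
\|f_i\|_1+\|f_i\|_2\le C .
$$
For $0\le a<1$ consider the kernel
$$
\mathcal K_a(\zeta)=\frac1\pi\,\frac{e^{a\zeta}}{e^\zeta-1}.
$$
It has monodromy $e^{2\pi\sqrt{-1}a}$ and a simple pole of residue $1/\pi$ at $0$, and it is bounded away from its poles. So
$$
P_i(\zeta)=\int_Z\mathcal K_{a_i}(\zeta-\zeta')f_i(\zeta')
$$
is well defined, has the monodromy of $v_i$, and satisfies $\partial_{\bar\zeta}P_i=f_i$. By Young's inequality, $\|P_i\|_{L^p(Q)}\le C_p$ for every $p<\infty$ and every subcylinder $Q$ of length one.

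The function $H_i=v_i-P_i$ is holomorphic. By Lemma \ref{lm-int}, $v$ is bounded on $\{1/2\le\delta\le3/2\}$. The mean value inequality then bounds $H_i$ on $\{\delta=1\}$.

On an end we must also exclude a pole. Put $\nu=a_i-q_i<1$. Regularity gives $|z|^\nu\nabla\tu_i\in L^2$ in the coordinate $z$. Integrating along rays and using the Cauchy--Schwarz inequality, we find that the mean of $|\tu_i|$ on $\{|z|=r\}$ is at most
$$
C_u\Big(1+\Big(\int_r^1\varrho^{-1-2\nu}d\varrho\Big)^{1/2}\Big)=o(1/r).
$$
The mean of $|z^{-a_i}P_i|$ on $\{r/e<|z|<r\}$ is $O(r^{-a_i})=o(1/r)$. Hence the single-valued function $z^{-a_i}H_i$ extends holomorphically across $0$.

In both cases the maximum principle now gives $|H_i|\le C$ on $\{\delta\ge1\}$. So $v$ is uniformly bounded in $L^p(Q)$ for $Q\subset\{\delta\ge1\}$ and every $p<\infty$. By \eqref{spin}, $f_i$ is uniformly bounded in $L^3(Q)$. Together with the $L^1$ bound, this bounds $P_i$ on $\{\delta\ge2\}$. Thus $|v|\le C$ there, and consequently $|f_i|\le Ce^{-2q_i\delta}$.

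Let $L\ge4$. The part of $P_i$ coming from $\{\delta>L/2\}$ is uniformly $O(e^{-q_iL})$. Removing it from $v_i$ leaves a uniformly bounded holomorphic function $\sum_{m\in\Z}c_me^{(a_i+m)\zeta}$ on $\{\delta>L/2\}$. On $\{\delta\ge L\}$ its $m$th term is $O(e^{-|a_i+m|L/2})$. So on $\{\delta\ge L\}$ the function $v_i$ is within $Ce^{-\alpha L}$ of a constant, and this constant is zero if $a_i\ne0$. For $a_i=0$, take $v_i^0$ to be the limit of $v_i$ at the puncture, or its value at a point of the middle circle of the neck. This proves \eqref{cyl}.

Conversely, suppose that $v$ is bounded on an end. Then
\begin{equation}\label{dom}
|u_i|\le C|z|^{-q_i},\qquad|\db u_i|\le C|z|^{q_i-1},
\end{equation}
and both bounds are square integrable. Also $\tu_i=O(|z|^{-a_i})=o(1/|z|)$. Lemma \ref{lm-cz}, with $p=2$ and $\nu=a_i-q_i$, applied to a cut-off of $\tu_i$, shows that $u_i\in L^2_1$.
\end{proof}

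\section{Inner compactness of the solution spaces}\label{sec-inner}

Let $u$ be a regular solution. By Lemma \ref{lm-cyl}, $v$ has a limit at each marked point. Stokes' theorem for the form $W(u)$ and \eqref{basic} give the energy identity of \cite[\S5]{FJR1}, now for all weights:
\begin{equation}\label{energy}
\int_\Sigma G^2=\pi E(u).
\end{equation}
In the same way, if $u$ is regular at one marked point, then
\begin{equation}\label{locenergy}
\int_{|z|<1}G^2=\pi W(v(0))-\frac12\int_0^{2\pi}W\big(v(e^{\sqrt{-1}\theta})\big)\,d\theta .
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
By \eqref{energy}, $E$ is real and nonnegative. Let $u^n$ be regular solutions with $E(u^n)\le a$. By Lemma \ref{lm-int}, a subsequence converges in $C^\infty_{loc}(\Sigma^*)$ to a solution $u$. By Lemma \ref{lm-cyl}, the $v^n$ are uniformly bounded near each marked point. Hence $v$ is bounded there too, and $u$ is regular.

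The bounds \eqref{dom} hold uniformly in $n$, and they are $p_i$-integrable in the stated range. By dominated convergence, $u_i^n\to u_i$ and $\db u_i^n\to\db u_i$ in $L^{p_i}$. In particular $E(u^n)\to E(u)$ by \eqref{energy}.

It remains to treat $\partial\tu_i^n$ near a marked point. Since $p_i<2/q_i$, the number $\nu=a_i-q_i$ satisfies $-2/p_i<\nu<1$. Lemma \ref{lm-cz}, applied to a cut-off of $\tu_i^n-\tu_i$, gives convergence in $L^{p_i}_1$. Optimality is Example \ref{ex-small}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T5}(1)]
By \eqref{energy} and Lemma \ref{lm-int}, a subsequence converges smoothly, away from the nodes and marked points, to a solution $u$. The estimates \eqref{cyl} hold on all ends and necks, with constants independent of $n$. Thus $v$ is bounded at each marked point of the normalization, and $u$ is regular.

Pass to a further subsequence along which, on each neck, the frames and the vectors $v^0$ converge. The second estimate in \eqref{cyl} shows that $v$ tends to the limiting vector on both branches of the node.

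Finally, $\lambda^2G^2\le C\sum_ie^{-2q_i\delta}$ on $\{\delta\ge2\}$. So the energy in $\{\delta\ge L\}$ tends to zero as $L\to\infty$, uniformly in $n$. By \eqref{energy}, $E(u^n)\to E(u)$.
\end{proof}

\section{Compactifying the solution space}\label{sec-strong}

From now on $q<1/2$. Put
$$
\beta=\frac{2(1-q)}{1-2q}=2+\frac{2q}{1-2q}.
$$

\subsection*{Upper bounds}
The bound on $G$ in the next lemma is the integral estimate of \cite[\S6]{FJR1}. We include its short proof.

\begin{lm}\label{lm-mean}
Let $u$ be a solution on a coordinate disc $B_{2d}$, where $d\le1$ and $C_0^{-1}\le\lambda\le C_0$. Then
$$
\frac1{d^2}\int_{B_d}\big(G^2+\rho(u)^{2(1-q)}\big)\le Cd^{-\beta},\qquad
\frac1{d^2}\int_{B_{d/2}}\big(|\nabla v|^2+d^{-2}|v|^2\big)\le Cd^{-\beta},
$$
where $C$ depends only on $W$ and $C_0$.
\end{lm}

\begin{proof}
Put $\theta=1/(2-2q)<1$, so that $\beta=1/(1-\theta)$ and $\beta-1=\beta\theta$. By \eqref{growth} and \eqref{basic}, $|W(v)|\le C(1+G^2)^\theta$. Let $\psi$ be a cut-off function supported in $B_{2d}$, equal to $1$ on $B_d$, with $|\nabla\psi|\le C/d$. Multiply the identity in \eqref{basic} by $\psi^\beta$ and integrate by parts. Young's inequality gives
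$$
\int\psi^\beta G^2\le\frac Cd\int\big(\psi^\beta(1+G^2)\big)^\theta
\le\frac12\int\psi^\beta(1+G^2)+Cd^{2-\beta}.
$$
With \eqref{basic}, this proves the first estimate.

By H\"older's inequality, the mean of $|v_i|^2$ over $B_d$ is then at most $Cd^{-2q_i/(1-2q)}\le Cd^{2-\beta}$. The second estimate follows from
$$
\int_{B_{d/2}}|\nabla v|^2\le C\int_{B_d}\big(|\partial_{\bar\zeta}v|^2+d^{-2}|v|^2\big).\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}(1)]
Lemmas \ref{lm-mean} and \ref{lm-int} show that $\hM(\Sigma,W)$ is compact in $C^\infty_{loc}(\Sigma^*)$. Suppose that $u^n\to u$ with $u^n\in\M(\Sigma,W)$. At a Neveu-Schwarz point $v^n(0)=0$, so \eqref{locenergy} bounds the energy of $u^n$ on the unit disc. The proof of Theorem \ref{T1} applies on that disc. It shows that $u$ is regular there, and that $u^n\to u$ in the stated norms. In particular $\M(\Sigma,W)$ is closed in $\hM(\Sigma,W)$.
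\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T3}(1) and \ref{T5}(2)]
Near a marked point use the coordinate $\zeta=z$. Then $\lambda=1$, and the components of $u$ are the branches of $\varphi_i=z^{a_i-q_i}\tu_i$. They satisfy
$$
|u_i|=|\varphi_i|,\qquad|z|^{a_i-q_i}|\nabla\tu_i|\le|\nabla\varphi_i|+C|\varphi_i|/|z| .
$$
Cover $A_r=\{r/2<|z|<r\}$ by a bounded number of discs $B_{d/2}$ with $d=r/8$. Lemma \ref{lm-mean} and H\"older's inequality give, for every solution,
\begin{align}
\int_{A_r}|u_i|^p&\le Cr^{2-pq_i/(1-2q)}&&\text{if }pq_i\le2(1-q),\label{tail}\\
\int_{A_r}\big(|z|^{a_i-q_i}|\nabla\tu_i|\big)^p&\le Cr^{2-p(1-q)/(1-2q)}&&\text{if }p\le2.\notag
\end{align}
In the ranges of Theorem \ref{T3}(1), the exponents of $r$ are positive. Summing over dyadic annuli, we see that the integrals over $\{|z|<\epsilon\}$ tend to zero with $\epsilon$, uniformly on $\hM(\Sigma,W)$. With Theorem \ref{T2}(1), this proves Theorem \ref{T3}(1).

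On a neck, consider a point with $|w|\le|z|<1/2$. On the disc of radius $|z|/2$ around it in the coordinate $z$, the metric lies between $|dz|^2$ and $17|dz|^2$. So \eqref{tail} holds on the half $\{|w|\le|z|\}$ of the neck, uniformly in $n$, and by symmetry on the other half. Lemmas \ref{lm-mean} and \ref{lm-int} give smooth convergence away from the nodes and marked points. Theorem \ref{T5}(2) follows.
\end{proof}

\subsection*{Lower bounds}

\begin{prop}\label{prop-low}
Fix $k$. There is $c>0$ such that, for every small $r>0$, some $u^r\in\M_r(S,W)$ satisfies
$$
|u^r_k|\ge c\,r^{-q_k/(1-2q_k)}\qquad\text{on }\{0<|z|\le r\}.
$$
\end{prop}

\begin{proof}
Let $\Lambda$ be large. By Lemma \ref{lm-crit} and \eqref{scale}, there is $\xi$ with $|\xi|=C\Lambda^{1-q_k}$ such that $-3\Lambda$ is a critical value of $W-\xi x_k$. Let $v$ be the solution given by Proposition \ref{prop-trap}. For $s\ge1$ we have $\int_s^\infty g_k=|z|^{2q_k}/q_k$. Put
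$$
r=\epsilon\,\Lambda^{-(1-2q_k)/(2q_k)},
$$
with $\epsilon>0$ small and independent of $\Lambda$. For $|z|\le r$, the last term of \eqref{trap} is at most $C\epsilon^{2q_k}\Lambda\le\Lambda$. Thus
$$
\re(\xi v_k(s))\ge2\Lambda-1+\re W(v(s)).
$$
Now $\re W(v(s))\ge\re W(v(1))$, and Theorem \ref{T2}(1) bounds $v(1)$ independently of $\Lambda$. Hence $|\xi v_k|\ge\Lambda$ for large $\Lambda$, and so $|v_k|\ge c\Lambda^{q_k}$. Therefore
$$
|u_k|=|z|^{-q_k}|v_k|\ge c\,(\Lambda/r)^{q_k}=c'r^{-q_k/(1-2q_k)}.\qedhere
$$
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}(2) and (3)]
On a precompact subset of $L^p$, with $p>0$, the $p$th powers are uniformly integrable. For $p=2(1-2q_k)/q_k$, Proposition \ref{prop-low} gives $\int_{|z|<r}|u_k^r|^p\ge c$ as $r\to0$. This proves the first assertion of (2).

Now take $q_k=q$. By \eqref{basic}, $|\db u^r|\ge c\,r^{-(1-q)/(1-2q)}$ on $\{0<|z|\le r\}$ for small $r$. The second assertion of (2) follows in the same way.

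For (3), Lemma \ref{lm-mean} shows that $u^r$ satisfies $G^2\le Cr^{-\beta}$ on a subset $A_r'\subset A_r$ of at least half the area. Put $\psi_j=r^{q_j/(1-2q)}\varphi_j$. On $A_r'$ we have
$$
|\partial_jW(\psi)|=r^{\frac{1-q_j}{1-2q}}|\partial_jW(\varphi)|\le Cr^{\frac{q-q_j}{1-2q}},\qquad|\psi_k|\ge c .
$$
Since $\nabla W$ is proper, these values of $\psi$ stay in a compact set. As $r\to0$, all their limit points lie in $\Gamma\cap\{|x_k|\ge c\}$, where $x_i$ has no zero. Hence $|\psi_i|\ge c'$ on $A_r'$ for small $r$. For $p=2(1-2q)/q_i$ this gives $\int_{A_r}|u_i^r|^p\ge c''$, which proves (3).

The last sentence of the theorem follows from (1), and from (2) with $q_k=q$.
\end{proof}

\subsection*{The simple singularities}
The case of $E_7$ needs two further arguments. Let $W=x^3+xy^3$, with weights $1/3$ and $2/9$. The first argument is a barrier estimate of Keller--Osserman type \cite{Os}.

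\begin{lm}\label{lm-E7}
Every solution of the $E_7$-spin equations satisfies $|u_2|\le|z|^{-1/2}$ near each marked point.
\end{lm}

\begin{proof}
Work on a disc of radius $d<|z_0|\le1/2$ centered at $z_0$, and write $(x,y)$ for a branch of $(\varphi_1,\varphi_2)$. The equations are
$$
\db x=-\overline{(3x^2+y^3)},\qquad\db y=-3\overline{xy^2}.
$$
Differentiating the second gives $\frac14\Delta y=3\bar y^2(3x^2+y^3)+18|x|^2|y|^2y$. Hence, wherever $|y|\ge1/2$,
$$
\Delta|y|^2\ge2\re(\bar y\Delta y)\ge8\big(3|y|^6-9|x|^2|y|^3+18|x|^2|y|^4\big)\ge24|y|^6 .
$$
The function $b=d/(d^2-|z-z_0|^2)$ is greater than $1$, tends to infinity at the boundary, and satisfies $\Delta b\le8b^3$. So $|y|^2-b$ cannot have a positive maximum, and $|y(z_0)|^2\le1/d$. Now let $d\to|z_0|$.
\end{proof}

\begin{ex}[\bf A singular solution for $E_7$]\label{ex-E7}
On $S$ consider real solutions of \eqref{ode},
$$
\dot x=g_1(3x^2+y^3),\qquad\dot y=3g_2xy^2,\qquad(x,y)(-\infty)=(0,b),\quad b\ge0 .
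$$
Both components are nonnegative and nondecreasing. The set of $b$ for which the solution is bounded on $\R$ is open in $[0,\infty)$ and contains $0$. By Theorem \ref{T2}(1) and monotonicity, these solutions are uniformly bounded on each interval $(-\infty,s]$. In particular the set of such $b$ is bounded. Its supremum is positive and does not belong to it. So the solution corresponding to the supremum exists on $\R$ and is unbounded as $s\to+\infty$. It defines an element $u\in\M(S,W)$ which is a limit of regular solutions.

For $s\ge1$ we have $g_1=2e^{-2s/3}\le g_2=2e^{-4s/9}$. Since $(1/y)^{\displaystyle\cdot}=-3g_2x$, the integral $\int_1^\infty g_2x$ is finite, and therefore so is $\int_1^\infty g_1x$. Gronwall's inequality gives
$$
x(s)\le C\Big(1+\int_1^sg_1y^3\Big).
$$
Thus $y$ must be unbounded, and $1/y(s)=3\int_s^\infty g_2x$.

As $|u_2|=e^{2s/9}y$, Lemma \ref{lm-E7} gives $y\le Ce^{5s/18}$. Hence $x\le Ce^{s/6}$, and then $1/y\le Ce^{-5s/18}$. We conclude that
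$$
c|z|^{-1/2}\le|u_2|\le|z|^{-1/2}\qquad\text{near }z=0 .
$$
In particular $u_2\notin L^4$.
\end{ex}

\begin{proof}[\bf Proof of Theorem \ref{T4}]
For $A_{n-1}$, $E_6$ and $E_8$ the equations decouple. We may then apply \eqref{tail} to each variable separately, with $q_i$ in place of $q$. This gives compactness for $p_i<2(1-2q_i)/q_i$, which is optimal by Theorem \ref{T3}(2).

For $D_{n+1}$ we have $q_1=1/n$ and $q=q_2=(n-1)/2n$, so $1-2q=1/n$. Theorem \ref{T3}(1) gives the stated range. Theorem \ref{T3}(2) shows that the bound on $p_2$ is optimal, and also the bound on $p_1$ if $n=3$. If $n\ge4$, then $\Gamma=\{nx^{n-1}+y^2=0\}$, and $x$ has no zero on $\Gamma\cap\{y\ne0\}$. So the bound on $p_1$ is optimal by Theorem \ref{T3}(3).

For $E_7$ we have $q=q_1=1/3$, and Theorem \ref{T3} shows that $p_1<2$ is the exact range for $u_1$. Theorem \ref{T2}(1), Lemma \ref{lm-E7} and dominated convergence give compactness of the second components for $p_2<4$. Example \ref{ex-E7} shows that this fails for $p_2\ge4$.
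\end{proof}

\begin{rem}
Theorem \ref{T3}(3) also gives the exact exponent $2(1-2q)/q_i$ for every variable of a loop polynomial $W=\sum_{j\in\Z/t}M_j$, with $M_j=x_j^{b_j}x_{j+1}$, whose largest weight $q_k<1/2$ occurs only once. Indeed, $x_j\partial_jW=b_jM_j+M_{j-1}$ vanishes on $\Gamma$ for $j\ne k$. So on $\Gamma$ the $M_j$ are nonzero constant multiples of one another. At a point of $\Gamma$ with $x_k\ne0$, non-degeneracy gives $x_k\partial_kW\ne0$. Hence no $M_j$, and no coordinate, vanishes there.
\end{rem}

\end{document}
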